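\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Nonlinear Anderson localized states]{Nonlinear Anderson localized states\\ by a direct KAM iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Wang proved that the one dimensional nonlinear random Schr\"odinger
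equation has localized, time quasi-periodic solutions at every disorder.
We give a short proof of a slightly stronger statement. Its only inputs from
the theory of random operators are linear localization and the Minami estimate.
\end{abstract}

\maketitle

\section{Introduction and the main theorem}

Consider on $\Z$ the equation
\begin{equation}\label{nls}
i\frac{\partial u}{\partial t}=Hu+\delta|u|^{2p}u,\qquad H=-\Delta+V.
\end{equation}
Here $p\geq1$ is an integer, $(\Delta u)(x)=u(x+1)+u(x-1)$, and the values
$v_x\in[0,1]$ of the potential $V$ are independent, with a common bounded
density $g$.

Almost surely $H$ has an orthonormal basis of real, exponentially decaying
eigenfunctions $\phi_j$, with eigenvalues $\mu_j$ \cite{ks}. The
\emph{localization center} $\ell_j$ is a point where $|\phi_j|$ is largest. If
there are several, take the one nearest to $0$, and the positive one in case of
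a tie. The eigenfunctions are labelled so that $\ell_j$ is nondecreasing in
$j\in\Z$ and $\ell_{-1}<0\leq\ell_0$. For $\delta=0$, any $b$ of them give the
solution
\[
u_0(t,x)=\sum_{k=1}^b a_ke^{-i\mu_{\alpha_k}t}\phi_{\alpha_k}(x).
\]
Liu and Wang \cite{lw} showed that most of these solutions persist for small
$\delta$. We prove their theorem in the following form, where $e_k$ are the
basis vectors of $\Z^b$.

\begin{theorem}\label{main}
Let $b,R\geq1$ and $\epsilon>0$. There are a set $X_\epsilon$ of potentials
with $\PP(X_\epsilon)\geq1-\epsilon$, and constants $\delta_0,c,C>0$ depending
only on $g,p,b,R,\epsilon$, with the following property. For every
$V\in X_\epsilon$ and $0<\delta\leq\delta_0$ there is a set
$A_\delta\subset[1,2]^b$ of measure at least $1-\delta^{1/5}$ such that, for all
$a\in A_\delta$ and all distinct $\alpha_1,\dots,\alpha_b$ with
$|\ell_{\alpha_k}|\leq R$, equation \eqref{nls} has a solution
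\[
u(t,x)=\sum_{(n,j)\in\Z^b\times\Z}\hat u(n,j)e^{in\cdot\omega t}\phi_j(x)
\]
with $\omega\in\R^b$, $|\omega_k-\mu_{\alpha_k}|\leq C\delta$,
$\hat u(-e_k,\alpha_k)=a_k$, and
\[
|\hat u(n,j)|\leq C\delta^{1/2}e^{-c(|n|+|j|)}\quad\text{for all other }(n,j).
\]
In particular $u=\sum_ka_ke^{-i\omega_kt}\phi_{\alpha_k}+O(\delta^{1/2})$ in
$\ell^2(\Z)$, uniformly in $t$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{lw} the centers $\ell_{\alpha_k}$ lie in $b$ well
separated intervals inside $[-L^3-L,L^3+L]$, with $L$ large, and the excluded
amplitudes have measure at most $e^{-|\log\delta|^{1/2}}$. That theorem follows
from Theorem \ref{main} on taking $R=L^3+L$ and $\delta_0\leq e^{-25}$. Here no
separation is assumed, and the excluded set is smaller.
\end{remark}

\subsection{About Theorem \ref{main}}
At large disorder, quasi-periodic solutions were constructed by Bourgain and
Wang \cite{bw}, with values of the potential as parameters. To reach arbitrary
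disorder, Liu and Wang fix the potential and vary the amplitudes, which move the
frequencies by only $O(\delta)$. Their proof combines a clustering property of
the linear frequencies, a large deviation theorem based on Cartan's estimate,
semi-algebraic projection, and Bourgain's multiscale Newton scheme \cite{bbook}.

None of these is used below. We run a single KAM iteration, proved in full, in
which the linearized equation is solved by dividing coefficients by scalars.

\begin{remark}
Geng, Sun and Wang \cite{gsw} have a KAM theorem for discrete nonlinear random
equations. We know it only through the account in \cite{djy}, according to which
it also fixes the potential and uses the amplitudes as parameters. Hu and Sun
\cite{hs} treat a disordered Stark model by KAM, and cite \cite{lw} as the only
earlier work in which the hopping is not a perturbation. We know of no other
proof of the theorem of \cite{lw}.
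\end{remark}

\subsection{Ideas of the proof}
The theorem is about a fixed potential, but we let the potential \emph{vary} in
the proof. We show that the pairs $(V,a)$ for which the construction fails have
measure $O(\delta^{1/4})$. Since $\delta$ can be scaled into the amplitudes, a
geometric sequence of $\delta$'s suffices, and Fubini's theorem then gives the
statement for fixed $V$. Three facts make this possible.

First, cut the space of potentials into cells whose side in the direction $v_x$
is a negative power of $|x|$. On the \emph{good} potentials of one cell, all the
eigenvalues and eigenfunctions are Lipschitz functions of $V$. What happens
between two good potentials is irrelevant.

Second, the derivative of $\mu_j$ in $v_x$ is essentially $\phi_j(x)^2$, and
almost surely the functions $\phi_j^2$ are linearly independent. So the
resonances that involve an excited mode can be destroyed by moving one $v_x$.

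Third, the nonlinearity decays in space faster than the solution. This margin
pays for divisors that are polynomially small in the position of the modes, so
it does no harm that the $\mu_j$ are dense in the spectrum.

\subsection{Borrowed ideas}
Working in the eigenfunction basis, with semi-uniform localization and the Minami
estimate, is taken from \cite{lw}. Our derivation of eigenvalue spacing follows
Klein and Molchanov \cite{km}. Spacing is used to match the eigenfunctions of
different volumes in \cite{ek,lw}; we do the same for different potentials. The
gradients $\phi_j^2$ are used against resonances in \cite{fks,kl,lw}. Their
generic independence was proved for Dirichlet Laplacians in \cite{ps}, and
algebraically independent potentials appear, for another purpose, in \cite{lg}.
The iteration is the classical one for elliptic tori \cite{el,ku,p96}. The use
of spatial decay against dense frequencies goes back to \cite{fsw,p90}; see also
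\cite{gyz}.

\subsection{Organization of the paper}
Sect.~2 defines the good potentials and sect.~3 proves the Lipschitz dependence.
Sect.~4 contains the iteration, and sect.~5 the measure estimate and the proof
of Theorem \ref{main}.

We write $\la x\ra=2+|x|$ and $d_j=\la\ell_j\ra$. For integer vectors $|\cdot|$
is the $\ell^1$ norm, and for functions on $\Z$, $\|\cdot\|$ is the $\ell^2$
norm. Positive constants $c,C$ may change from line to line. Since $d_j\geq2$,
constant factors can be absorbed in powers $d_j^C$. For a function on a metric
space, $|f|_\Lip$ is the sum of $\sup|f|$ and the Lipschitz constant of $f$.

\section{The good potentials}

We quote two classical results on the linear operator.

\begin{theorem}[{\cite{ks}, \cite[sect.~7]{djls}; see also
\cite[Chaps.~7, 12]{aw}}]\label{sule}
There are $q,\gamma>0$ such that almost surely $H$ has an orthonormal basis of
real eigenfunctions with $|\phi_j(x)|\leq C_Vd_j^qe^{-\gamma|x-\ell_j|}$ for all
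$j$ and $x$, where $C_V<\infty$.
\end{theorem}

\begin{theorem}[Minami estimate \cite{mi}]\label{minami}
Let $H_\Lambda$ be the restriction of $H$ to a finite interval
$\Lambda\subset\Z$. The probability that $H_\Lambda$ has at least two
eigenvalues in a given interval $J\subset\R$ is at most $C|\Lambda|^2|J|^2$.
\end{theorem}

Fix $R$. For an integer $K\geq1$, let $X_K$ be the set of potentials for which
$H$ has an orthonormal basis of real eigenfunctions with the following
properties.
\begin{itemize}
\item[(G1)] $|\phi_j(x)|\leq d_j^Ke^{-|x-\ell_j|/K}$ for all $j,x$.
\item[(G2)] $|\mu_i-\mu_j|\geq(d_id_j)^{-K}$ for $i\neq j$.
\item[(G3)] If $\nu=(\nu_j)$ is an integer vector with
$\sum_{|\ell_j|\leq R}|\nu_j|\geq1$ and $\sum_{|\ell_j|>R}|\nu_j|\leq2$, then
\[
\max_{|x|\leq K}\Big|\sum_j\nu_j\phi_j(x)^2\Big|\geq\frac{|\nu|}{K}.
\]
\end{itemize}
The sets $X_K$ increase with $K$. They are Borel sets, since the eigenpairs can
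be enumerated by Borel functions of $V$ \cite{gk}.

By (G1), half of the mass of $\phi_j$ lies in $|x|\leq Cd_j$. Since
$\sum_x\phi_j(x)^2=\sum_j\phi_j(x)^2=1$, this gives
\begin{equation}\label{count}
\phi_j(\ell_j)^2\geq c_0/d_j,\qquad \#\{j:d_j\leq N\}\leq CN,
\end{equation}
with $c_0,C$ depending only on $K$. By (G1) again, all maximum points of
$|\phi_j|$ lie in $|x|\leq Cd_j$. So $|j|\leq Cd_j$ in the labelling of sect.~1,
and this would remain true for any other choice of the maxima. It is therefore
enough to prove Theorem \ref{main} with decay in $d_j$ in place of $|j|$, a
statement which does not depend on the labelling.

\begin{theorem}\label{good}
$\PP(X_K)\to1$ as $K\to\infty$.
\end{theorem}

Property (G3) will come from the following deterministic lemma.

\begin{lemma}\label{squares}
Assume that the numbers $v_x$ are algebraically independent over $\Q$. Let
$f_1,\dots,f_m$ be nonzero real solutions of $Hf_i=E_if_i$, with distinct $E_i$.
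Then $f_1^2,\dots,f_m^2$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $\sum_ic_if_i^2=0$ with $c_1\neq0$. For $x\geq1$ let $\mathbb F_x$
be the field generated over $\Q$ by the $4m$ numbers $c_i,E_i,f_i(0),f_i(1)$ and
by $v_1,\dots,v_{x-1}$. It contains $f_i(x-1)$ and $f_i(x)$. Its transcendence
degree is at least $x-1$, and is at most $4m$ when $x=1$. Hence $v_x$ is
algebraic over $\mathbb F_x$ for at most $4m$ values of $x$. Fix $x$ beyond
these values, with $f_1(x)\neq0$. Then $v_x,v_{x+1},\dots$ are algebraically
independent over $\mathbb F_x$.

Let $q_i\in\mathbb F_x[w_1,\dots,w_{2m-1}]$ be the first entry of
\[
A_i(w_{2m-1})\cdots A_i(w_1)\begin{pmatrix}f_i(x)\\ f_i(x-1)\end{pmatrix},
\qquad A_i(w)=\begin{pmatrix}w-E_i&-1\\1&0\end{pmatrix}.
\]
At $w=(v_x,\dots,v_{x+2m-2})$ it takes the value $f_i(x+2m-1)$. So
$\sum_ic_iq_i^2$ vanishes at this point, and must be the zero polynomial.

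Each $q_i$ is affine in each variable, and $dA_i/dw=\mathrm{diag}(1,0)$. The
coefficient of $w_1w_3\cdots w_{2m-1}$ in $q_i$ is therefore
$f_i(x)\prod_{k=1}^{m-1}(w_{2k}-E_i)$. Taking the coefficient of
$(w_1w_3\cdots w_{2m-1})^2$ in $\sum_ic_iq_i^2$, we get the identity
\[
\sum_ic_if_i(x)^2\prod_{k=1}^{m-1}(w_{2k}-E_i)^2=0.
\]
Put $w_{2k}=E_{k+1}$. Only the term $i=1$ remains, and it is not zero.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{good}]
We show that almost surely each property holds for all large $K$. For (G1) this
is Theorem \ref{sule}.

For (G2), let $\Lambda=[-2N,2N]$. Cover $[-2,3]$ by $O(N^4)$ half overlapping
intervals of length $2N^{-4}$. By Theorem \ref{minami}, two eigenvalues of
$H_\Lambda$ are within $N^{-4}$ of each other with probability $O(N^{-2})$.
Almost surely this happens for finitely many $N$ only. Now let $N$ be large,
$i\neq j$, $d_i,d_j\leq N$, and suppose that $|\mu_i-\mu_j|\leq N^{-5}$. By
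(G1), the restrictions of $\phi_i,\phi_j$ to $\Lambda$ span a plane on which
$\|(H_\Lambda-\mu_i)f\|\leq2N^{-5}\|f\|$. Then $H_\Lambda$ has two eigenvalues
within $2N^{-5}$ of $\mu_i$, which was excluded. Thus
$|\mu_i-\mu_j|\geq\max(d_i,d_j,N_V)^{-5}$ for some $N_V<\infty$, and (G2)
follows.

Suppose that for each $K$ some vector $\nu^K$ violates (G3). Along a
subsequence, $\nu^K/|\nu^K|$ converges entrywise to a vector $(c_j)$. The finite
set $\{j:|\ell_j|\leq R\}$ carries at least a third of $|\nu^K|$, so the limit
is not zero. It has at most two nonzero entries outside this set. For fixed $x$
we have $\phi_j(x)\to0$ as $|j|\to\infty$, so we may pass to the limit and
obtain $\sum_jc_j\phi_j(x)^2=0$ for all $x$. But the $v_x$ are almost surely
algebraically independent, as there are countably many nonzero rational
polynomials and each vanishes with probability $0$. This contradicts Lemma
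\ref{squares}.
\end{proof}

\section{Dependence on the potential}

Given an integer $Q$, divide the range $[0,1]$ of each $v_x$ into $\la x\ra^Q$
equal intervals. A \emph{cell} is a product $\cC=\prod_{x\in\Z}I_x$ of such
intervals. We give it the metric $\|V-V'\|_\infty$, which induces the product
topology because $|I_x|\to0$.

\begin{theorem}\label{vary}
Given $K$ and $0<\eta\leq1/10$, there are $Q,c,C$ such that the following holds
for every cell $\cC$. The eigenpairs $(\mu_j^V,\phi_j^V)$ of the potentials
$V\in X_K\cap\cC$ can be relabelled, and their signs chosen, so that for any
reference potential in $X_K\cap\cC$, with data denoted by $\phi_j,\ell_j,d_j$:
\begin{enumerate}
\item $cd_j\leq d_j^V\leq Cd_j$ for all $V\in X_K\cap\cC$;
\item as functions of $V\in X_K\cap\cC$,
\[
|\mu_j^V|_\Lip\leq5,\qquad|\phi_j^V(x)|_\Lip\leq d_j^Ce^{-c|x-\ell_j|};
\]
\item if $V\neq V'$ in $X_K\cap\cC$ differ only at the site $x$, then
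\[
\Big|\frac{\mu_j^{V'}-\mu_j^V}{v'_x-v_x}-\phi_j(x)^2\Big|\leq\frac{3\eta}{d_j}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: matching.} Take two potentials in $X_K\cap\cC$, mark the data of
the second by primes, and let $t=H'-H$, so that $|t(x)|\leq\la x\ra^{-Q}$. Fix
$j$ and expand $\phi_j$ in the basis $\phi_i'$. By (G1),
\begin{equation}\label{overlap}
|\la\phi_i',\phi_j\ra|\leq C(d_i'd_j)^Ke^{-|\ell_i'-\ell_j|/2K}.
\end{equation}
By \eqref{count}, if $\Gamma=\Gamma(K,\eta)$ is large, then
\[
\sum_{d_i'>\Gamma d_j}\la\phi_i',\phi_j\ra^2\leq Ce^{-\Gamma d_j/4K}
\leq\Big(\frac{\eta}{2d_j}\Big)^2 .
\]
By (G2), all the indices with $d_i'\leq\Gamma d_j$, with at most one exception,
satisfy $|\mu_i'-\mu_j|\geq\frac12(\Gamma d_j)^{-2K}$. Since
$(H'-\mu_j)\phi_j=t\phi_j$, the sum of $\la\phi_i',\phi_j\ra^2$ over these
non-exceptional indices is at most $4(\Gamma d_j)^{4K}\|t\phi_j\|^2$. From (G1)
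and $d_j\leq\la x\ra\la x-\ell_j\ra$ we get
$d_j^{2K+1}\|t\phi_j\|\leq C2^{-Q}$ for $Q\geq3K+1$, with $C=C(K)$. So this sum
too is at most $(\eta/2d_j)^2$, once $Q$ is large. Hence the exceptional index
$i$ exists, and for one choice of sign
\[
\|\phi_j\mp\phi_i'\|\leq\eta/d_j,\qquad d_i'\leq\Gamma d_j.
\]

A vector is within distance $1/2$ of at most one of the vectors $\pm\phi_i'$.
As the two potentials play symmetric roles, the matching is a bijection. For the
same reason the matchings among three potentials are compatible. This gives
common labels and signs on $X_K\cap\cC$, for which (1) holds and
\begin{equation}\label{close}
\|\phi_j^V-\phi_j\|\leq\eta/d_j,
\end{equation}
whatever the reference potential. By \eqref{overlap} and \eqref{close},
$e^{|\ell_j^V-\ell_j|/K}\leq d_j^C$. Thus (G1) and (G2) hold with the reference
centers:
\begin{equation}\label{unif}
|\phi_j^V(x)|\leq d_j^Ce^{-|x-\ell_j|/K},\qquad
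|\mu_i^V-\mu_j^V|\geq c(d_id_j)^{-K}\quad(i\neq j).
\end{equation}

\emph{Step 2: differences.} Let $V,V'\in X_K\cap\cC$ and $t=V'-V$. The
eigenvalue equations give
\begin{equation}\label{ident}
(\mu_i^V-\mu_j^V)\la\phi_i^V,\phi_j^{V'}\ra
=\la\phi_i^V,(\mu_j^{V'}-\mu_j^V-t)\phi_j^{V'}\ra .
\end{equation}
For $i=j$ this reads
\[
\mu_j^{V'}-\mu_j^V=\frac{\la\phi_j^V,t\phi_j^{V'}\ra}{\la\phi_j^V,\phi_j^{V'}\ra}.
\]
By \eqref{close} the denominator is at least $1-2(\eta/d_j)^2$, and
$\phi_j^V(x)\phi_j^{V'}(x)$ is within $2\eta/d_j$ of $\phi_j(x)^2$. This proves
(3), and also $|\mu_j^{V'}-\mu_j^V|\leq2\|t\|_\infty$. As $|\mu_j^V|\leq3$, the
first half of (2) follows.

For $i\neq j$, \eqref{ident}, \eqref{unif} and
$d_i\leq d_j\la\ell_i-\ell_j\ra$ give
\[
|\la\phi_i^V,\phi_j^{V'}-\phi_j^V\ra|\leq\|t\|_\infty d_j^Ce^{-c|\ell_i-\ell_j|}.
\]
Such bounds can be summed over $i$, since by \eqref{count} at most $C\la y\ra$
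centers lie at any site $y$. The same bound then holds for $i=j$, because
\[
0\leq1-\la\phi_j^V,\phi_j^{V'}\ra\leq\sum_{i\neq j}\la\phi_i^V,\phi_j^{V'}\ra^2
\leq\sum_{i\neq j}|\la\phi_i^V,\phi_j^{V'}\ra|.
\]
Multiplying by $|\phi_i^V(x)|$ and summing over $i$, we find
$|\phi_j^{V'}(x)-\phi_j^V(x)|\leq\|t\|_\infty d_j^Ce^{-c|x-\ell_j|}$. Together
with \eqref{unif}, this is the second half of (2).
\end{proof}

\section{The nonlinear analysis}

This section is deterministic. We are given a set of labels
$S=\{\alpha_1,\dots,\alpha_b\}$, numbers $d_j\geq1$ for $j\in\Z$, a number
$0<\sigma\leq1$, and a metric space $\cO$ of parameters.

\subsection{Series and norms}
The variables are $\theta_k,y_k$ for $1\leq k\leq b$, and $z_j,\bar z_j$ for
$j\notin S$. For a monomial $M=e^{in\cdot\theta}y^mz^\kappa\bar z^{\kappa'}$ let
$\deg M=2|m|+|\kappa|+|\kappa'|$. Let $D(M)$ be the largest $d_j$ such that
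$z_j$ or $\bar z_j$ occurs in $M$, and $D(M)=0$ if there is none. For $s>0$ put
\begin{gather*}
|M|_s=\exp\Big(s(|n|+\deg M)-\sigma\sum_jd_j(\kappa_j+\kappa_j')\Big),\\
\|M\|_s=e^{(2\sigma+s)D(M)}|M|_s .
\end{gather*}
For a series $F=\sum F_MM$, whose coefficients are complex functions on $\cO$,
put
\[
|F|_s=\sum|F_M|_\Lip|M|_s,\qquad\|F\|_s=\sum|F_M|_\Lip\|M\|_s.
\]
The first norm is for coordinate functions. The second is for Hamiltonians, and
records their extra decay. Conjugation of series is defined in the obvious way,
and $F$ is \emph{real} if $\bar F=F$. We write $F^0$, $F^-$, $F^+$ for the parts
of $F$ of degree $0$, of degree $\leq2$, and of degree $\geq3$. The Poisson
bracket is
\[
\{G,F\}=\sum_k(G_{\theta_k}F_{y_k}-G_{y_k}F_{\theta_k})
-i\sum_{j\notin S}(G_{z_j}F_{\bar z_j}-G_{\bar z_j}F_{z_j}),
\]
and $\ad_FG=\{G,F\}$. The bracket commutes with conjugation, and $\{M,M'\}$ has
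degree $\deg M+\deg M'-2$.

\begin{lemma}\label{norms}
Let $[\,\cdot\,]$ be either of the two norms, and $s,h,h'>0$. Then
\begin{gather}
|FG|_s\leq|F|_s|G|_s,\qquad\|FG\|_s\leq\|F\|_s|G|_s+|F|_s\|G\|_s,\label{prod}\\
[\{G,F\}]_s\leq(e^2hh')^{-1}[G]_{s+h}\|F\|_{s+h'},\label{brack}\\
\frac1{m!}[\ad_F^mG]_s\leq\big(h^{-2}\|F\|_{s+2h}\big)^m[G]_{s+h}.\label{lie}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{prod} and \eqref{brack} it suffices to consider two monomials $M,M'$.
Put $D=D(M)$ and $D'=D(M')$. Then \eqref{prod} holds because
$D(MM')=\max(D,D')$.

The bracket $\{M,M'\}$ is a combination of monomials $M''$, and the moduli of
the coefficients add up to at most $(|n|+\deg M)(|n'|+\deg M')$. Each $M''$ is
obtained from $MM'$ by deleting a factor $y_k$, or a factor $z_j\bar z_j$ with
$j$ occurring in both $M$ and $M'$. So
\[
|M''|_s\leq e^{2\sigma\min(D,D')}|M|_s|M'|_s,\qquad D(M'')\leq\max(D,D'),
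\]
and hence $[M'']_s\leq[M]_s\|M'\|_s$ for both norms. Now \eqref{brack} follows
from $t\leq e^{ht}/(eh)$. For \eqref{lie}, apply \eqref{brack} $m$ times with
$(h/m,h)$ in place of $(h,h')$, and use $m^m\leq e^mm!$.
\end{proof}

For a sequence $\lambda=(\lambda_j)_{j\in\Z}$ of real functions on $\cO$ with
$\sup_j|\lambda_j|_\Lip<\infty$, let
\[
N_\lambda=\sum_k\lambda_{\alpha_k}y_k+\sum_{j\notin S}\lambda_jz_j\bar z_j.
\]
Then
\begin{equation}\label{diag}
\{M,N_\lambda\}=i(\nu\cdot\lambda)M,
\end{equation}
where $\nu=\nu(M)$ has entries $\nu_{\alpha_k}=n_k$ and
$\nu_j=\kappa_j'-\kappa_j$ for $j\notin S$. In particular
$\{\cdot,N_\lambda\}$ is bounded in both norms, with an arbitrarily small loss
in $s$. If $\deg M\leq2$, then either $M$ is one of $1,y_k,z_j\bar z_j$, or
$\nu(M)$ belongs to
\[
\cD=\Big\{\nu\neq0:\ \nu_j\in\Z,\ \sum_{j\notin S}|\nu_j|\leq2\Big\}.
\]
For $\nu\in\cD$ put $w(\nu)=\sum_j|\nu_j|d_j$.

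\subsection{The iteration}

\begin{theorem}\label{kam}
Given $\sigma$ and $\tau,C_0\geq1$, there is $C$ such that the following holds
for all small $\delta$. Let $\cH=N_\mu+P$ be real, with
\[
|\mu_j|_\Lip\leq C_0,\qquad d_{\alpha_k}\leq C_0,\qquad\|P\|_\sigma\leq C_0\delta.
\]
There are sets $\cO=\cO_0\supset\cO_1\supset\cdots$ and real functions
$\lambda_j^r$ on $\cO_r$ such that
\begin{gather}
|\lambda_j^r-\mu_j|_\Lip\leq C\delta e^{-\sigma d_j/2},\label{shift}\\
\cO_{r+1}=\big\{\xi\in\cO_r:\ |\nu\cdot\lambda^r(\xi)|\geq
2^{-r}\delta^{1/4}w(\nu)^{-\tau}\text{ for all }\nu\in\cD\big\}.\label{dio}
\end{gather}
On $\cO_\infty=\bigcap_r\cO_r$ the limits $\omega_k=\lim_r\lambda^r_{\alpha_k}$
exist, and there is a map $f\mapsto f^*$ from series with $|f|_\sigma<\infty$ to
Fourier series in $\theta$. It is linear over the coefficients, respects
products and conjugation, and satisfies
\begin{gather}
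|f^*-f^0|_{\sigma/2}\leq C\delta^{1/2}|f|_\sigma,\label{near}\\
\omega\cdot\partial_\theta f^*=\{f,\cH\}^*\quad
\text{if also }|\{f,\cH\}|_\sigma<\infty.\label{motion}
\end{gather}
\end{theorem}

One should think of $f^*$ as the restriction of $f$ to the invariant torus.

\begin{proof}
Let $s_r=\frac\sigma2(1+2^{-r})$. Starting from $\lambda^0=\mu$ and $P_0=P$, we
construct real Hamiltonians $N_{\lambda^r}+P_r$ on $\cO_r$ with
\begin{equation}\label{apriori}
|\lambda_j^r|_\Lip\leq2C_0,\qquad\|P_r\|_{s_r}\leq2C_0\delta,
\end{equation}
in such a way that $\varepsilon_r=\delta^{-1}\|P_r^-\|_{s_r}$ tends to $0$.

\emph{Step 1: the linearized equation.} Assume \eqref{apriori}, restrict the
parameters to $\cO_{r+1}$, and drop the index $r$ from $\lambda^r$ and $P_r$.
Let $h=(s_r-s_{r+1})/7$. For $G$ of degree $\leq2$ put
\[
LG=\sum_{\nu(M)\neq0}\frac{G_M}{i\,\nu(M)\cdot\lambda}\,M .
\]
By \eqref{dio},
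$|(\nu\cdot\lambda)^{-1}|_\Lip\leq C4^r\delta^{-1/2}w(\nu)^{2\tau+1}$. Also
$w(\nu(M))\leq C_0|n|+2D(M)$, while lowering $s$ by $h$ multiplies $\|M\|_s$ by
at most $e^{-h(|n|+D(M))}$. Hence
\[
\|LG\|_{s-h}\leq h^{-C}\delta^{-1/2}\|G\|_s.
\]
By \eqref{brack} and \eqref{apriori}, the operator $BG=\{P^+,LG\}^-$ satisfies
$\|BG\|_{s-2h}\leq h^{-C}\|G\|_s$ for $2h<s\leq s_r$. It raises the degree, so
$B^3=0$. Put
\[
G=(1+B+B^2)P^-,\qquad F=LG,
\]
and let $Z$ be the part of $G$ with $\nu(M)=0$. These series are real, and by
\eqref{diag}
\begin{equation}\label{hom}
G=P^-+\{P^+,F\}^-,\qquad\{N_\lambda,F\}=Z-G.
\end{equation}
Moreover
\begin{equation}\label{GF}
\|G\|_{s_r-4h}\leq h^{-C}\delta\varepsilon_r,\qquad
\rho_r:=h^{-2}\|F\|_{s_{r+1}+2h}\leq h^{-C}\delta^{1/2}\varepsilon_r.
\end{equation}

\emph{Step 2: the new Hamiltonian.} Suppose that $\rho_r\leq1/2$. By
\eqref{hom},
\[
e^{\ad_F}(N_\lambda+P)=N_\lambda+Z+P_{r+1},\qquad
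P_{r+1}=P^++\{P^+,F\}^++\mathcal E,
\]
where
\[
\mathcal E=\sum_{m\geq2}\frac{\ad_F^{m-1}(Z-G)}{m!}
+\sum_{m\geq1}\frac{\ad_F^mP^-}{m!}+\sum_{m\geq2}\frac{\ad_F^mP^+}{m!}.
\]
Up to a constant, which we discard, $N_\lambda+Z$ has the form
$N_{\lambda^{r+1}}$. By \eqref{lie} and \eqref{GF},
$\|\{P^+,F\}\|_{s_{r+1}}\leq2C_0\delta\rho_r$ and
\begin{equation}\label{err}
\|\mathcal E\|_{s_{r+1}}\leq2\rho_r\big(\|G\|_{s_r-4h}+\delta\varepsilon_r\big)
+4C_0\delta\rho_r^2\leq h^{-C}\delta^{3/2}\varepsilon_r^2 .
\end{equation}

\emph{Step 3: induction.} The factors $h^{-C}$ in \eqref{GF} and \eqref{err} are
at most $A^{r+1}$, where $A\geq1$ depends only on $\sigma,\tau,C_0$. Add to
\eqref{apriori} the hypothesis $\varepsilon_r\leq C_0(2A)^{-r}$, which is true
for $r=0$. It gives $A^{r+1}\varepsilon_r\leq AC_02^{-r}$. So for small
$\delta$,
\begin{gather*}
\rho_r\leq C2^{-r}\delta^{1/2}\leq\tfrac12,\qquad
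\|Z\|_{s_{r+1}}\leq C2^{-r}\delta,\\
\|P_{r+1}\|_{s_{r+1}}\leq\|P_r\|_{s_r}+C2^{-r}\delta^{3/2},\qquad
\varepsilon_{r+1}\leq AC_0\delta^{1/2}\varepsilon_r\leq\frac{\varepsilon_r}{2A}.
\end{gather*}
The last estimate uses $P_{r+1}^-=\mathcal E^-$. Since
$\|z_j\bar z_j\|_s\geq e^{sd_j}$ and $d_{\alpha_k}\leq C_0$, the bound on $Z$
gives
\[
|\lambda_j^{r+1}-\lambda_j^r|_\Lip\leq C2^{-r}\delta e^{-\sigma d_j/2}.
\]
Summing over the steps, we get \eqref{shift} and \eqref{apriori} for $r+1$. This
closes the induction, and shows that $\lambda^r$ converges on $\cO_\infty$.

\emph{Step 4: the limit.} Let $F_r$ be the series $F$ of step $r$, and let
$T_r=e^{\ad_{F_{r-1}}}\cdots e^{\ad_{F_0}}$ on $\cO_\infty$. By \eqref{lie},
$|T_{r+1}f-T_rf|_{s_{r+1}}\leq2\rho_r|T_rf|_{s_r}$. As
$\sum\rho_r\leq C\delta^{1/2}$, the sequence $T_rf$ converges in
$|\cdot|_{\sigma/2}$, and $f^*=\lim_r(T_rf)^0$ satisfies \eqref{near}.

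Each $\ad_{F_r}$ commutes with conjugation, and is a derivation of the product
and of the bracket. Hence $T_r$ preserves all three operations; the series
involved converge absolutely, for a smaller $s$, by Lemma \ref{norms}. This
gives the algebraic properties of $f\mapsto f^*$, and also
$T_r\{f,\cH\}=\{T_rf,N_{\lambda^r}+P_r\}$. A bracket with $P_r^+$ has no part of
degree $0$, so
\[
(T_r\{f,\cH\})^0=\sum_k\lambda_{\alpha_k}^r\partial_{\theta_k}(T_rf)^0
+\{T_rf,P_r^-\}^0 .
\]
By \eqref{brack} the last term tends to $0$ in $|\cdot|_{\sigma/4}$. This proves
\eqref{motion}.
\end{proof}

\section{Proof of the Theorem}

By Theorem \ref{good}, fix $K$ with $\PP(X_K)\geq1-\epsilon/2$. With $c_0$ from
\eqref{count}, put
\[
\eta=\min\Big(\frac1{10},\frac1{4K},\frac{c_0}{32}\Big).
\]
Take $Q$ and $c$ from Theorem \ref{vary}, and put
\[
\sigma=\min(c/3,1/2),\qquad\tau=Q+2K+b+7,\qquad\Pi=[2,8]^b.
\]
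From now on constants depend only on $g,p,b,R,K$. In particular they do not
depend on the cell.

Call $(V,a)\in X_K\times\Pi$ \emph{solvable} if for all distinct
$\alpha_1,\dots,\alpha_b$ with $|\ell^V_{\alpha_k}|\leq R$ there are
$\omega\in\R^b$ and $U(\theta,x)=\sum\hat u(n,j)e^{in\cdot\theta}\phi_j^V(x)$
such that
\begin{equation}\label{hull}
i\omega\cdot\partial_\theta U=HU+\delta|U|^{2p}U
\end{equation}
and
\begin{equation}\label{bounds}
\begin{gathered}
|\omega_k-\mu_{\alpha_k}^V|\leq C_1\delta,\qquad|\hat u(-e_k,\alpha_k)|=a_k,\\
|\hat u(n,j)|\leq C_1\delta^{1/2}e^{-c_1(|n|+d_j^V)}\quad\text{for all other }(n,j).
\end{gathered}
\end{equation}
The solvable pairs form a countable intersection of projections of Borel sets,
hence a universally measurable set.

\begin{theorem}\label{annealed}
For suitable $c_1,C_1>0$ and all small $\delta$, the set
$\mathcal B_\delta\subset X_K\times\Pi$ of pairs that are not solvable satisfies
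$(\PP\times\Leb)(\mathcal B_\delta)\leq C\delta^{1/4}$.
\end{theorem}

We prove this cell by cell. Fix a cell $\cC$ that meets $X_K$, with the labels
of Theorem \ref{vary}. For a tuple $\alpha$ of distinct labels let
\[
Y_\alpha=\{V\in X_K\cap\cC:\ |\ell_{\alpha_k}^V|\leq R\text{ for all }k\}.
\]
By Theorem \ref{vary}(1) and \eqref{count}, at most $C$ of these sets are
nonempty. Fix one of them and a reference potential in it, with data
$\phi_j,\ell_j,d_j$. We use sect.~4 with $S=\{\alpha_1,\dots,\alpha_b\}$ and
$\cO=Y_\alpha\times\Pi$.

\subsection{The Hamiltonian}
Define the series
\begin{gather*}
z_{\alpha_k}=(a_k^2+y_k)^{1/2}e^{-i\theta_k},\qquad
u_x=\sum_{j\in\Z}\phi_j^V(x)z_j,\\
P=\frac{\delta}{p+1}\sum_{x\in\Z}(u_x\bar u_x)^{p+1},\qquad\cH=N_{\mu^V}+P.
\end{gather*}
The binomial series for $z_{\alpha_k}$ has bounded norms, because
$e^{2\sigma}<4\leq a_k^2$. Since $d_{\alpha_k}\leq R+2$, we have
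$|z_j|_\sigma\leq Ce^{-\sigma d_j}$ and $\|z_j\|_\sigma\leq Ce^{2\sigma d_j}$ for
all $j\in\Z$. By Theorem \ref{vary}(2), \eqref{count} and the choice of
$\sigma$,
\[
|u_x|_\sigma\leq\la x\ra^Ce^{-\sigma|x|},\qquad
\|u_x\|_\sigma\leq\la x\ra^Ce^{2\sigma|x|}.
\]
As $2p+1\geq3$, \eqref{prod} gives
\[
\|P\|_\sigma\leq2\delta\sum_x\|u_x\|_\sigma|u_x|_\sigma^{2p+1}\leq C\delta .
\]
So Theorem \ref{kam} applies.

For all labels $j,j'$, including those in $S$, we have $\{z_j,z_{j'}\}=0$,
$\{z_j,\bar z_{j'}\}=-i\mathbf 1_{j=j'}$ and
$\{z_j,N_{\mu^V}\}=-i\mu_j^Vz_j$. Since the $\phi_j^V$ form an orthonormal
eigenbasis, it follows that $\{u_x,\bar u_{x'}\}=-i\mathbf 1_{x=x'}$ and
\[
i\{u_x,\cH\}=-u_{x+1}-u_{x-1}+v_xu_x+\delta(u_x\bar u_x)^pu_x.
\]
By \eqref{motion}, for $(V,a)\in\cO_\infty$ the function
$U(\theta,x)=u_x^*(\theta)$ solves \eqref{hull}. Its coefficients $\hat u(n,j)$
are the Fourier coefficients of $z_j^*$. Now
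$z_{\alpha_k}^0=a_ke^{-i\theta_k}$, and $z_j^0=0$ for $j\notin S$. So
\eqref{shift}, \eqref{near} and Theorem \ref{vary}(1) give \eqref{bounds}, for
suitable $c_1,C_1$, with $a$ replaced by
\[
\chi(a)=\big(|\hat u(-e_k,\alpha_k)|\big)_{k=1}^b.
\]

Fix $V\in Y_\alpha$ and let $A^V=\{a:(V,a)\in\cO_\infty\}$. By \eqref{near} and
$a_k\geq2$, we have $|\chi-\mathrm{id}|_\Lip\leq C\delta^{1/2}$ on $A^V$. Thus
$\chi(A^V)$ lies within $C\delta^{1/2}$ of $\Pi$, and has measure at least
$(1-C\delta^{1/2})\Leb(A^V)$. Therefore
\begin{equation}\label{reparam}
\Leb\big(\Pi\setminus\chi(A^V)\big)\leq\Leb(\Pi\setminus A^V)+C\delta^{1/2}.
\end{equation}

\subsection{The resonances}
The set $\cO\setminus\cO_\infty$ is the union over $r\geq0$ and $\nu\in\cD$ of
the Borel sets
\[
\mathcal R_{r,\nu}=\big\{\xi\in\cO_r:\ |\nu\cdot\lambda^r(\xi)|
<2^{-r}\delta^{1/4}w(\nu)^{-\tau}\big\}.
\]

\begin{lemma}\label{lines}
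Let $\delta$ be small. For each $\nu\in\cD$ there is a site $x$ with
$\la x\ra\leq Cw(\nu)$ such that, for every $r$, each line parallel to the
$v_x$-axis meets $\mathcal R_{r,\nu}$ in a set of diameter at most
$C2^{-r}\delta^{1/4}w(\nu)^{1-\tau}$.
\end{lemma}

\begin{proof}
For small $\delta$ the right side of \eqref{shift} is at most $\eta/d_j$. So by
Theorem \ref{vary}(3), every difference quotient of $\nu\cdot\lambda^r$ in the
variable $v_x$ differs from
\[
\Phi(x)=\sum_j\nu_j\phi_j(x)^2
\]
by at most $4\eta\sum_j|\nu_j|/d_j$. It suffices to choose $x$ so that these
quotients have modulus at least $c/w(\nu)$, or else to show that
$\mathcal R_{r,\nu}$ is empty.

{\bf Case 1:} $\nu_j\neq0$ for some $j\in S$. By (G3) for the reference
potential, $|\Phi(x)|\geq|\nu|/K$ for some $|x|\leq K$. The error is at most
$2\eta|\nu|\leq|\nu|/2K$.

{\bf Case 2:} $\nu$ vanishes on $S$, so that $|\nu|\leq2$. Let $i$ minimize
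$d_i$ on the support of $\nu$, and take $x=\ell_i$. The error is at most
$8\eta/d_i\leq c_0/4d_i$, and $d_i\leq w(\nu)$. So we are done if
$|\Phi(x)|\geq c_0/2d_i$.

Otherwise, by \eqref{count}, $\nu\cdot\lambda=\pm(\lambda_i-\lambda_j)$ for some
$j\neq i$ with $\phi_j(\ell_i)^2>c_0/2d_i\geq c_0/2d_j$. By (G1) this forces
$d_j\leq Cd_i$. Then \eqref{unif} and \eqref{shift} give, on all of $\cO_r$,
\[
|\nu\cdot\lambda^r|\geq cw(\nu)^{-2K}-C\delta e^{-cw(\nu)}
\geq\delta^{1/4}w(\nu)^{-\tau}.
\]
So $\mathcal R_{r,\nu}$ is empty.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{annealed}]
Let $\PP_\cC$ be the law of $V$ conditioned on its cell $\cC=\prod I_x$. Under
$\PP_\cC$ the $v_x$ are independent, with densities at most
$\|g\|_\infty/\pi_x$, where $\pi_x=\int_{I_x}g$. Put
\[
W(\cC)=\sum_{x\in\Z}\la x\ra^{-Q-2}\pi_x^{-1}.
\]
The expectation of $\pi_x^{-1}$ is the number of intervals of positive
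probability at the site $x$, which is at most $\la x\ra^Q$. Hence
$\mathbb EW\leq C$.

At the site given by Lemma \ref{lines}, $\pi_x^{-1}\leq Cw(\nu)^{Q+2}W$. By
\eqref{count}, at most $CN^{b+2}$ vectors $\nu\in\cD$ have $w(\nu)=N$. Hence
\[
(\PP_\cC\times\Leb)(\cO\setminus\cO_\infty)
\leq C\delta^{1/4}W\sum_{r\geq0}2^{-r}\sum_{N\geq1}N^{b+Q+5-\tau}
\leq C\delta^{1/4}W.
\]
If $V\in\cC$ and $(V,a)\in\mathcal B_\delta$, then for some tuple $\alpha$ we
have $V\in Y_\alpha$ and $a\notin\chi(A^V)$. Using \eqref{reparam} and adding
over the at most $C$ tuples, we get
\[
(\PP_\cC\times\Leb)(\mathcal B_\delta)\leq C\delta^{1/4}W+C\delta^{1/2}.
\]
Now take the expectation over $\cC$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\delta_m=4^{-pm}$, $m\geq1$. By Theorem \ref{annealed}, Fubini's theorem
and Markov's inequality, for large $m$ the potentials $V\in X_K$ with
\[
\Leb\{a\in\Pi:(V,a)\in\mathcal B_{\delta_m}\}>\delta_m^{1/5}
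\]
have probability at most $C\delta_m^{1/20}$. Remove them from $X_K$ for all
$m\geq m_0$, and call the remaining set $X_\epsilon$. If $m_0$ is large, then
$\PP(X_\epsilon)\geq1-\epsilon$. Put $\delta_0=\delta_{m_0}$.

Let $V\in X_\epsilon$ and $0<\delta\leq\delta_0$. Write
$\delta=\zeta^{2p}\delta_m$ with $2\leq\zeta<4$ and $m\geq m_0$, and put
\[
A_\delta=\{a\in[1,2]^b:\ (V,\zeta a)\notin\mathcal B_{\delta_m}\}.
\]
Since $\zeta[1,2]^b\subset\Pi$, the measure of $A_\delta$ is at least
$1-\delta_m^{1/5}\geq1-\delta^{1/5}$.

Let $a\in A_\delta$, and let $\alpha$ be as in the theorem. Take $\omega,U$
satisfying \eqref{hull} and \eqref{bounds} for $\delta_m$ and $\zeta a$. Then
$\omega,U/\zeta$ satisfy them for $\delta$ and $a$. A translation of $\theta$
preserves \eqref{hull} and \eqref{bounds}, and can be chosen to make the $b$
coefficients $\hat u(-e_k,\alpha_k)$ positive. After this translation,
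$u(t,x)=U(\omega t,x)/\zeta$ is the required solution.
\end{proof}

\end{document}
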